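\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb P}

\begin{document}
\begin{center}
{\Large\bf Connected graphs and connected unions of lines\\ as set-theoretic complete intersections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.7truecm
\noindent
{\bf Abstract} Over an algebraically closed field of any characteristic, every connected union of finitely many linear subspaces of $\PP^{n-1}$, other than a point, is the zero set of $n-2$ forms. In particular, the Stanley-Reisner ideal of every one-dimensional Cohen-Macaulay complex is a set-theoretic complete intersection. We also obtain partial results for shellable complexes and simplicial polytopes of any dimension.

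\section*{Introduction and Preliminaries}
For an ideal $I$ of a Noetherian ring, the {\it arithmetical rank} $\ara I$ is the least number of generators of an ideal with the same radical as $I$. It is at least $\height I$, and $I$ is a {\it set-theoretic complete intersection} when the two numbers agree. Throughout, $K$ is an algebraically closed field and $R=K[x_1,\dots,x_n]$. The {\it Stanley-Reisner ideal} $I_\Delta\subset R$ of a simplicial complex $\Delta$ with vertices $x_1,\dots,x_n$ is generated by the squarefree monomials corresponding to the non-faces, and $K[\Delta]=R/I_\Delta$. The zero set of $I_\Delta$ in $\PP^{n-1}$ is the union of the coordinate subspaces spanned by the facets. By Lyubeznik \cite{L1} and the Auslander-Buchsbaum formula,
\begin{equation}\label{lower}
\ara I_\Delta\ \geq\ \pd K[\Delta]\ =\ n-\depth K[\Delta],
\end{equation}
and by Eisenbud and Evans \cite{EE}, Theorem 2,
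\begin{equation}\label{upper}
\ara I_\Delta\leq n-1.
\end{equation}
We recall that $\depth K[\Delta]\geq2$ if and only if $\Delta$ is connected and $\dim\Delta\geq1$. Thus the one-dimensional Cohen-Macaulay complexes are the connected graphs.

Barile and Terai \cite{BT2} proved that the Stanley-Reisner ideal of the $n$-gon is a set-theoretic complete intersection when $K$ has positive characteristic. Their equations are not homogeneous. In arbitrary characteristic, the cases $n\leq6$ had been settled by Barile (see \cite{B}). The same property holds for squarefree monomial ideals that are Cohen-Macaulay of height two (Kimura \cite{K}) or Gorenstein of height three (Kimura and Terai \cite{KT}). It also holds for connected unions of lines in $\PP^3$: this is a theorem of Mohan Kumar, reported in \cite{L2}, Theorem 2.15, which we know through \cite{BV}.

We show that every connected union of linear subspaces of $\PP^{n-1}$ of positive dimension is defined by $n-2$ homogeneous equations, in every characteristic (Theorem \ref{main}). So the theorem of \cite{BT2} holds without the assumption on the characteristic, and with any connected graph in place of the polygon. More generally, equality holds in (\ref{lower}) whenever the depth is at most two. This range cannot be enlarged, since equality can fail in depth three. The last section contains two weaker statements in higher dimension, on shellable complexes and on simplicial polytopes.

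The subspaces are attached one at a time. Two known devices are used for this: a trick with two equations, which appears in \cite{K}, Proposition 3.2, and the determinantal trick of \cite{B} and \cite{BT1} (see also \cite{K}, Section 5). Both require the old equations to have a very special restriction to the new subspace. The new ingredient is Proposition \ref{save}, which brings arbitrary equations into that shape. Its use of Euclidean division along the lines through a point is in the spirit of \cite{EE}.

\section{The modification of the equations}
All graded algebras are generated over $K$ by finitely many elements of degree one, and a {\it form} is a homogeneous element. A {\it system} in a graded algebra $A$ is a sequence $g=(g_1,\dots,g_r)$ of forms, each with an assigned positive degree. Zero entries are allowed. We write $V(g)$ for the zero set of $g$ in $\Proj A$. A {\it move} is a permutation of the entries, or a replacement
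$$g_i\ \longmapsto\ g_i^k+\sum_{j\neq i}a_jg_j,$$
where $k\geq1$ and $a_j$ is a form of degree $k\deg g_i-\deg g_j$. Moves do not change $V(g)$. We will use two further properties.
\begin{itemize}
\item[(I)] If $A\to A'$ is a graded surjection, any moves on the images of some of the entries of $g$ are induced by moves on these entries. It suffices to lift the $a_j$.
\item[(II)] If $g_i$ and a form $u$ of positive degree, possibly zero, both vanish on $V(g_j\mid j\neq i)$, then a move replaces $g_i$ by a power of $u$. Indeed, by the Nullstellensatz, $g_i$ and $u$ have powers of equal degree in the ideal $(g_j\mid j\neq i)$.
\end{itemize}

\begin{lemma}\label{replace}
Let $g=(g_1,\dots,g_r)$ be a system in $A$. Set $S=V(g)$ and $Y=\Proj A/(g_2,\dots,g_r)$, and suppose that the open subscheme $Z=Y\setminus S$ of $Y$ is finite. Let $h$ be a form vanishing at all points of $S$. Then there is $e\geq1$ such that, for all large $k$, the following holds: if $q$ is a form of degree $k\deg g_1-e\deg h$ and $h^eq=g_1^k$ on the scheme $Z$, then replacing $g_1$ by $h^eq$ is a move.
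\end{lemma}
\begin{proof}
Being finite, $Z$ is also closed in $Y$. Hence $Y=Z\sqcup Y_0$, where $Y_0$ has support $S$. For large $e$ and $k$, both $h^e$ and $g_1^k$ are zero on the scheme $Y_0$, so $h^eq-g_1^k$ is zero on $Y$. It then belongs to $(g_2,\dots,g_r)$, because this ideal agrees with its saturation in large degrees.
\end{proof}

The next result says that, on a cone of dimension less than $r$, one of $r$ equations can be made superfluous by moves.

\begin{proposition}\label{save}
Let $r\geq2$, let $B$ be a graded algebra with $\dim B\leq r-1$, and let $A=B[v]$, where $v$ is an indeterminate of degree one. Let $p=V(B_+)$ be the vertex of the cone $\Proj A$. Let $g=(g_1,\dots,g_r)$ be a system in $A$ such that $S=V(g)$ contains $p$. Suppose that $S$ is finite, or that $S=V(\sigma)$ for a form $\sigma$. Then, after finitely many moves, $V(g_1,\dots,g_{r-1})=S$.
\end{proposition}
\begin{proof}
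By (I) we may assume that $B$ is reduced. We may also assume that $S\neq\Proj A$, so that $\dim B\geq1$. Let $\pi:\Proj A\setminus\{p\}\to\Proj B$ be the projection. Its fibres over closed points are affine lines, whose closures we call {\it rulings}. We argue by induction on $r$.

\smallskip
{\it The case $r=2$.} Here $\Proj B$ consists of $m$ reduced points, and there are $m$ rulings $\Lambda_1,\dots,\Lambda_m$. Choose $w\in B_1$ vanishing at none of these points. Then $w,v$ are homogeneous coordinates on each $\Lambda_i$, and $p$ is the point $w=0$. There is $j_0$ such that evaluation $B_j\to K^m$ is surjective for all $j\geq j_0$. Consequently:
\begin{itemize}
\item[$(*)$] any $m$ binary forms in $w,v$ of the same degree, all divisible by $w^{j_0}$, are the restrictions to $\Lambda_1,\dots,\Lambda_m$ of a single form of $A$.
\end{itemize}
Each $S\cap\Lambda_i$ is either $\Lambda_i$ or a finite set containing $p$. So $(*)$ provides a form $h$ with $V(h)=S$.

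After a move $g_2\mapsto g_2^k+\lambda w^jg_1$ with $\lambda\in K$ general, $g_2$ vanishes identically only on the rulings contained in $S$. The scheme $Z$ of Lemma \ref{replace} is then finite. It is the disjoint union of subschemes $Z_i$ of the affine lines $\Lambda_i\setminus\{p\}$. Let $\ell$ be the greatest of their lengths. If $\ell=0$, we interchange $g_1$ and $g_2$ and are done.

Suppose that $\ell>0$. Take $e$ and $k$ as in Lemma \ref{replace}, with $D=k\deg g_1-e\deg h\geq\ell+j_0$. If $Z_i\neq\emptyset$, the function $g_1^k/(h^ew^D)$ is a unit on $Z_i$, and is represented there by a non-zero polynomial $q_i(v/w)$ of degree less than $\ell$. If $Z_i=\emptyset$, put $q_i=1$. By $(*)$ some $q\in A_D$ restricts to $w^Dq_i(v/w)$ on $\Lambda_i$ for all $i$. By Lemma \ref{replace} we can replace $g_1$ by $h^eq$. On every ruling not contained in $S$, this form is non-zero and has fewer than $\ell$ zeros outside $S$, counted with multiplicity. Interchanging the two entries therefore lowers $\ell$. We repeat this step until $\ell=0$.

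\smallskip
{\it The case $r\geq3$.} For $i=2,\dots,r$, replace $g_i$ by $g_i^{k_i}+a_ig_1$, where $k_i\deg g_i>\deg g_1$ and the forms $a_i$ are general. Let $Z$ be the scheme of Lemma \ref{replace} for the new system. It lies in the open set $U=\{g_1\neq0\}$. We claim that
\begin{itemize}
\item[(a)] $Z$ is finite;
\item[(b)] $Z$ meets every ruling in a scheme of length at most one;
\item[(c)] if $S$ is finite, then $\pi(Z)\cap\pi(S\setminus\{p\})=\emptyset$.
\end{itemize}
Let $\xi\subset U$ be a subscheme of length $\mu\in\{1,2\}$. Forms of any given positive degree restrict surjectively to $\xi$, and $g_1$ is invertible on $\xi$. Hence the condition $\xi\subset Z$ defines an affine subspace of codimension $\mu(r-1)$ in the space of all $(a_2,\dots,a_r)$. Now $\dim U\leq r-1$, which gives (a). The subschemes of length two of the rulings form a family of dimension at most $(r-2)+2<2(r-1)$, which gives (b). Finitely many rulings form a set of dimension at most $1<r-1$, which gives (c).

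By (a), (b) and Nakayama's Lemma, $\pi|_Z$ is a closed immersion. Choose a finite set $E\subset\Proj B$ that meets every irreducible component of dimension $r-2$, avoids $\pi(Z)$ and, if $S$ is finite, also avoids $\pi(S\setminus\{p\})$. This is possible since $r-2\geq1$. If $S$ is finite, use (c) to choose a form $h\in B_+$ vanishing on $\pi(S\setminus\{p\})$ and at no point of $\pi(Z)\cup E$. Otherwise put $h=\sigma$. In both cases $h$ vanishes on $S$ and is invertible on $Z$.

Take $e$ as in Lemma \ref{replace} and $k$ large. Since $Z\sqcup E$ embeds in $\Proj B$, there is a form $q$ {\it of the subalgebra $B$}, of degree $k\deg g_1-e\deg h>0$, that equals $g_1^k/h^e$ on $Z$ and vanishes at no point of $E$. Replace $g_1$ by $h^eq$. Set $b=hq$ if $S$ is finite, and $b=q$ otherwise. Then $b\in B_+$ and
\begin{equation}\label{vertical}
V(g_1)=S\cup V(b).
\end{equation}
As $b$ has no zero in $E$, the algebra $B'=B/(b)$ has dimension at most $r-2$. By (\ref{vertical}), the images of $g_2,\dots,g_r$ in $B'[v]=A/(b)$ have zero set $S\cap V(b)$. This set contains the vertex, and is finite or defined by the image of $\sigma$. By induction and (I), after moves on $g_2,\dots,g_r$ we have $V(b,g_2,\dots,g_{r-1})\subset S$. Then (\ref{vertical}) yields $V(g_1,\dots,g_{r-1})=S$.
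\end{proof}

We will apply Proposition \ref{save} in the following form.

\begin{lemma}\label{prescribe}
Let $g=(g_1,\dots,g_r)$ be a system in $R$, and let $\Pi\subset\PP^{n-1}$ be a linear subspace with $1\leq\dim\Pi\leq r-1$. Suppose that $S=V(g)\cap\Pi$ is non-empty, and is finite or a hypersurface of $\Pi$. Let $u$ be a form of positive degree, possibly zero, vanishing on $S$. Then, after finitely many moves, $g_r|_\Pi$ is a power of $u|_\Pi$.
\end{lemma}
\begin{proof}
Write the homogeneous coordinate ring of $\Pi$ as $B[v]$, with the vertex at a point of $S$. Apply Proposition \ref{save} and then (II) to the restriction of $g$, and lift the moves by (I).
\end{proof}

\section{The recursive construction}
We first attach a line to a curve.

\begin{proposition}\label{line}
Let $X\subset\PP^{n-1}$ be a closed set of dimension one that is the zero set of $n-2$ forms, and let $L$ be a line meeting $X$. Then $X\cup L$ is the zero set of $n-2$ forms.
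\end{proposition}
\begin{proof}
Put $c=n-2$. We may assume that $c\geq2$ and $L\not\subset X$, so that $S=X\cap L$ is finite and non-empty. The image of $X\setminus L$ under the projection from $L$ has dimension at most one, so it misses a general linear subspace of codimension two of $\PP^{c-1}$. Hence we can choose linear forms $y_1,\dots,y_c$ defining $L$ such that $X\cap V(y_1,y_2)=S$. Set $y_{c+1}=0$ and, for $j=2,\dots,c$,
$$\Pi_j=V(y_1,\dots,y_j).$$
Then $\dim\Pi_j=c+1-j$, $\Pi_c=L$ and $X\cap\Pi_j=S$.

We transform a system of $c$ forms defining $X$, by moves, into a system $(f_2,\dots,f_c,t)$ such that
\begin{equation}\label{triangular}
f_j|_{\Pi_j}\mbox{ is a power of }y_{j+1}|_{\Pi_j}\qquad(j=2,\dots,c).
\end{equation}
Suppose that the entries $f_2,\dots,f_{j-1}$ have been obtained. By (\ref{triangular}) they vanish on $\Pi_j$. Therefore the zero set on $\Pi_j$ of the other $c+2-j=\dim\Pi_j+1$ entries is $S$. Lemma \ref{prescribe}, applied to these entries with $u=y_{j+1}$, gives $f_j$.

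Let $T=V(f_2,\dots,f_{c-1})$, which is all of $\PP^3$ if $c=2$. By (\ref{triangular}), $f_c$ vanishes on $L$, and
\begin{equation}\label{T}
T\cap V(y_1,y_2)=L,\qquad T\cap V(f_c,t)=X.
\end{equation}
Let $\gamma=\deg t$. By the Nullstellensatz, for large $k$ the form $G=f_c^{k\gamma}$ satisfies
$$G\equiv a_1y_1^\gamma+a_2y_2^\gamma\mod(f_2,\dots,f_{c-1}),$$
where $a_1,a_2$ are forms of degree $m\gamma$, with $m=k\deg f_c-1\geq1$. Set
$$F_1=t^{2m}y_1^\gamma+a_2G,\qquad F_2=t^{2m}y_2^\gamma-a_1G.$$
These are forms of degree $(2m+1)\gamma$, and on $T$ we have $y_2^\gamma F_1-y_1^\gamma F_2=G^2$. So at a point of $T$ the equations $F_1=F_2=0$ are equivalent to $f_c=ty_1=ty_2=0$. By (\ref{T}) it follows that
$$V(f_2,\dots,f_{c-1},F_1,F_2)=X\cup L.\qedhere$$
\end{proof}

Next we attach a linear subspace along one of its hypersurfaces.

\begin{proposition}\label{space}
Let $X\subset\PP^{n-1}$ be the zero set of $r$ forms, and let $L$ be a linear subspace whose dimension and codimension both lie between $1$ and $r-1$. If $X\cap L$ is a hypersurface of $L$, then $X\cup L$ is the zero set of $r$ forms.
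\end{proposition}
\begin{proof}
Put $s=r-1$. Applying Lemma \ref{prescribe}, with $u$ an equation of $X\cap L$ in $L$, we obtain a system $(g_1,\dots,g_s,t)$ defining $X$ such that $V(t)\cap L=X\cap L$. By (II), applied on $L$ with $u=0$, and (I), further moves make $g_1,\dots,g_s$ vanish on $L$. Taking powers, we may assume that all $r$ entries have the same degree $\gamma$.

Let $z_1,\dots,z_s$ be $\gamma$-th powers of linear forms defining $L$, with repetitions if necessary. For large $k\geq2$ we have $g_i^k\in(z_1,\dots,z_s)^2$. Thus
$$g_i^k=\sum_{j=1}^sa_{ij}z_j\qquad(i=1,\dots,s),$$
where the $a_{ij}$ are forms of degree $(k-1)\gamma$ vanishing on $L$. Let $M=(a_{ij})$ and $\tau=t^{k-1}$, and consider the forms
$$F_i=g_i^k+\tau z_i\quad(i=1,\dots,s),\qquad F_r=\det(M+\tau\,{\rm Id})-\tau^s.$$
They all vanish on $L$. Consider a point outside $L$, so that the column $z=(z_j)$ is non-zero there. If the point is in $X$, then $\tau=0$ and $Mz=0$. Hence $\det M=0$, and all the $F_i$ vanish. Conversely, suppose that all the $F_i$ vanish. Then $(M+\tau\,{\rm Id})z=0$, so $\det(M+\tau\,{\rm Id})=0$. Now $F_r=0$ gives $\tau=0$, and then $g_1=\dots=g_s=0$. So the point is in $X$.
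\end{proof}

Together, the two steps give our main result.

\begin{theorem}\label{main}
Let $K$ be an algebraically closed field of any characteristic, and let $X\subset\PP^{n-1}$ be a connected union of finitely many linear subspaces, with $\dim X\geq1$. Then $X$ is the zero set of $n-2$ forms. In particular, every connected union of finitely many lines is a set-theoretic complete intersection.
\end{theorem}
\begin{proof}
We may assume that $X\neq\PP^{n-1}$. We use induction on $m=\dim X$ and, for fixed $m$, on the number of irreducible components of dimension $m$.

If $m=1$, the components are lines, and can be ordered so that each one after the first meets an earlier one. The first is defined by $n-2$ linear forms, and Proposition \ref{line} attaches the others.

Let $m\geq2$. Let $L$ be a component of dimension $m$, and let $X_0$ be the union of the other components. Choose a non-empty finite union $H$ of hyperplanes of $L$ containing $X_0\cap L$, and set $X'=X_0\cup H$. Since $m\geq2$, the set $H$ is connected of positive dimension. Every connected component of $X_0$ meets $L$, hence meets $H$. So $X'$ is connected, and by induction it is the zero set of $n-2$ forms. Moreover, $X=X'\cup L$ and $X'\cap L=H$. If $L$ is a hyperplane of $\PP^{n-1}$, we multiply these forms by its equation. Otherwise the dimension and the codimension of $L$ are both at most $n-3$, and Proposition \ref{space} applies with $r=n-2$.
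\end{proof}

The hypotheses cannot be dropped: the zero set of $n-2$ forms in $\PP^{n-1}$ always has positive dimension, and is connected by the classical connectedness theorem (cf.\ \cite{H}).

\section{Some consequences}
If $\depth K[\Delta]\geq2$, then Theorem \ref{main} applies to the zero set of $I_\Delta$. Combining this with (\ref{lower}) and (\ref{upper}), we get:

\begin{corollary}\label{depth}
We have $\ara I_\Delta\leq n-2$ if and only if $\Delta$ is connected and $\dim\Delta\geq1$. If $\depth K[\Delta]\leq2$, then $\ara I_\Delta=\pd K[\Delta]$.
\end{corollary}

\begin{corollary}\label{graphs}
If $\Delta$ is a one-dimensional Cohen-Macaulay complex, for instance an $n$-gon, then $I_\Delta$ is generated up to radical by $\height I_\Delta=n-2$ forms.
\end{corollary}

The second assertion of Corollary \ref{depth} does not extend to depth three. If ${\rm char}\,K\neq2$, the six-vertex triangulation of the real projective plane is Cohen-Macaulay of depth three, but Yan \cite{Y} showed that its ideal is not a set-theoretic complete intersection. This example has the least possible number of vertices:

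\begin{corollary}
If $n\leq5$, then $\ara I_\Delta=\pd K[\Delta]$.
\end{corollary}
\begin{proof}
By Corollary \ref{depth} we may assume that $\pd K[\Delta]\leq2$. If $I_\Delta$ is principal, the claim is clear. Otherwise $I_\Delta$ is a monomial times a Cohen-Macaulay squarefree monomial ideal of height two, and the latter has arithmetical rank two by \cite{K}, Theorem 4.1.
\end{proof}

By Terai and Yoshida \cite{TY}, a connected complex of dimension at least two is a complete intersection if all its vertex links are. With Corollary \ref{graphs}, and (\ref{upper}) in dimension zero, this removes the assumption on the characteristic from another result of \cite{BT2}.

\begin{corollary}
If $\Delta$ is Cohen-Macaulay and all its vertex links are complete intersections, then $I_\Delta$ is a set-theoretic complete intersection.
\end{corollary}

\section{Complexes of higher dimension}
Connected graphs are the pure shellable complexes of dimension one, so it is natural to ask whether the ideal of every pure shellable complex is a set-theoretic complete intersection. We do not settle this question. However, Proposition \ref{space} comes within one equation of it when the dimension is not too large.

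Recall that $\Delta$, pure or not, is {\it shellable} if its facets can be ordered as $G_1,\dots,G_m$ so that, for each $j\geq2$, the faces of $G_j$ lying in earlier facets form a pure complex of dimension $\dim G_j-1$.

\begin{theorem}\label{shellable}
Let $\Delta$ be shellable of dimension $d-1$. Then
$$\ara I_\Delta\leq\max\{\pd K[\Delta]+1,\ d\}.$$
In particular, if $\Delta$ is also pure and $n\geq2d-1$, then $\ara I_\Delta\leq\height I_\Delta+1$.
\end{theorem}
\begin{proof}
Let $r$ be the above maximum, and let $L_j\subset\PP^{n-1}$ be the subspace spanned by $G_j$. The height of a minimal prime of $I_\Delta$ is at most $\pd K[\Delta]$. So the codimension of $L_j$, as well as its dimension, is at most $r-1$. If some $L_j$ is a point, then $r\geq n$ and (\ref{upper}) suffices. If $\Delta$ is a simplex, there is nothing to prove. In the remaining case, $L_1$ is the zero set of $r$ forms, and $(L_1\cup\dots\cup L_{j-1})\cap L_j$ is a non-empty union of hyperplanes of $L_j$ for each $j\geq2$. We can therefore apply Proposition \ref{space} repeatedly. The last assertion holds because a pure shellable complex is Cohen-Macaulay, so that $\pd K[\Delta]=\height I_\Delta=n-d$.
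\end{proof}

For simplicial polytopes, the direct analogues of polygons, a different argument gives the exact number of equations, but only after localizing at $\mathfrak m=(x_1,\dots,x_n)$.

\begin{theorem}\label{polytope}
Let $\Delta$ be the boundary complex of a simplicial $d$-polytope with $n$ vertices. Then $I_\Delta R_{\mathfrak m}$ is a set-theoretic complete intersection in $R_{\mathfrak m}$.
\end{theorem}
\begin{proof}
As the polytope is simplicial, we may assume that its vertices $p_1,\dots,p_n$ lie in $\mathbb Z^d$. Let $C\subset\mathbb R^{d+1}$ be the cone spanned by the vectors $v_j=(p_j,1)$, and let $w$ be an integral interior point of $C$. Consider the rational polyhedron
$$P=\Big\{a\in\mathbb R^n_{\geq0}\ \Big|\ \sum_ja_jv_j\in w+C\Big\},$$
whose recession cone is $\mathbb R^n_{\geq0}$. Replacing $w$ by a multiple, we may assume that the vertices of $P$ are integral. Let $J$ be the ideal generated by the monomials $x^a$, where $a$ is a vertex of $P$.

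For $W\subset\{1,\dots,n\}$, the monomial $\prod_{j\in W}x_j$ lies in $\sqrt J$ if and only if $P$ has a point with support in $W$. This happens exactly when the cone spanned by the $v_j$ with $j\in W$ meets the interior of $C$, that is, when these $p_j$ lie on no common facet of the polytope. Hence $\sqrt J=I_\Delta$.

Let $Q$ be a compact face of $P$. It is the set of points of $P$ minimizing a linear function with strictly positive coefficients. For $a\in Q$, write $\sum a_jv_j=w+\sum b_jv_j$ with $b\in\mathbb R^n_{\geq0}$. Then $u=a-b$ belongs to the affine space
$$\Gamma=\Big\{u\in\mathbb R^n\ \Big|\ \sum_ju_jv_j=w\Big\},$$
which has dimension $n-d-1$. The vector $u^+=(\max\{u_j,0\})_j$ lies in $P$ and satisfies $u^+\leq a$. By minimality, $a=u^+$. Thus $Q$ is covered by the images of $\Gamma$ under finitely many coordinate projections, and $\dim Q\leq n-d-1$.

It follows that the analytic spread of $J$ is at most $n-d$. This is an instance of a theorem of Bivi\`a-Ausina \cite{BA}; we include the argument. The fibre ring $\mathcal F=\bigoplus_kJ^k/\mathfrak mJ^k$ is generated by the classes of the $x^a$, where $a$ is a vertex of $P$. If some vertices lie on no common compact face, their barycentre lies in the relative interior of an unbounded face. It is then the sum of a rational convex combination of vertices and a non-zero non-negative vector, so the product of the corresponding classes is nilpotent. Hence, modulo any prime ideal, $\mathcal F$ is generated by the classes of the vertices of one compact face $Q$. This quotient is an image of the toric ring $K[x^a\theta\mid a\mbox{ a vertex of }Q]$, where $\theta$ is an indeterminate, and that ring has dimension $\dim Q+1$. So $\dim\mathcal F\leq n-d$.

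Since $K$ is infinite, $JR_{\mathfrak m}$ has a reduction generated by $\dim\mathcal F$ elements \cite{NR}. These elements generate $I_\Delta R_{\mathfrak m}$ up to radical, and this ideal has height $n-d$.
\end{proof}

For $d=2$ the localization is unnecessary, by Corollary \ref{graphs}. We do not know whether it can be omitted for $d\geq3$.

\end{document}
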